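# A short proof of the interface conditions for Maxwell's equations with thin conducting inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweizer and Wiedemann proved that a thin periodic layer of perfect conductors becomes a reflecting, inactive or polarizing interface, according to its asymptotic connectedness. We prove their theorem at full strength from one elementary estimate, which serves both Maxwell equations and all three cases. We also prove their theorem on thin wires with gaps, using two explicit fields in place of their cell boundary value problems. A further explicit field shows that their condition on the gaps has the sharp order.

## 1. Known results and what is new

Delourme and Hewett [2] derived the three interface conditions for three model geometries by matched asymptotic expansions. Schweizer and Wiedemann proved them for general obstacles whose shape may depend on the period [1, Theorem 2.1]. They then verified their hypotheses for thin wires with gaps [1, Theorem 2.4]. These are Theorems 1 and 2 below.

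The polarizing limit problem was analysed in [3], and wires of critical radius were treated in [4]. Both papers refer to [1] for the results considered here. The proof in [1] is the simplest previous one that I know.

That proof of Theorem 1 has five steps:

1. It treats test fields that do not see the interface, by a density argument and an iterated limit (Lemma 2.2).
2. It rescales the cell fields (Lemma 3.4).
3. It proves an interface identity for $E$ (Proposition 4.1).
4. It proves an interface identity for $H$ (Proposition 4.2).
5. It assembles the test spaces case by case.

Theorem 2 takes six further statements (Lemmas 6.1–6.4 and Propositions 6.5–6.6). They involve three Neumann problems, the Lax–Milgram lemma, an energy estimate using trace and Poincaré inequalities, and the matching of tangential traces.

**What is new.**

* **One estimate proves Theorem 1.** In each direction where the hypothesis supplies no cell field, we use a plain cut-off instead. Its curl may be large, but it is then multiplied by a function that vanishes on the interface. The whole test field can therefore be corrected by one formula, for either equation. The density argument, the iterated limit, the separate interface identities and the assembly of cases are no longer needed.
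* **Two formulas prove Theorem 2.** The definitions constrain neither the divergence nor the normal trace of a cell field, so there is no need to solve a boundary value problem. We use the gradient of a cut-off coordinate and the magnetic field of a row of line currents.
* **The gap condition is sharp** (Proposition 3). To my knowledge this is new. It is not used in the two proofs.

The underlying method remains Tartar's method of oscillating test functions (see [5]), since the hypothesis of Theorem 1 is precisely the existence of such functions. The rescaling, the product rule and the even reflection used below also occur in [1]. No result of [1–4] is assumed.

## 2. The main theorem

### Geometry

Let
$$\Omega=(0,1)^2\times(-1,1),\qquad \Gamma=(0,1)^2\times\{0\},\qquad \Omega_\pm=\Omega\cap\{\pm x_3>0\},$$
and let $h$ be the indicator function of the upper half-space.

The parameter $\eta\in(0,1]$ runs through a sequence tending to $0$. The cell obstacle is a compact set $S_\eta\subset[0,1]^2\times(0,1)$ whose periodic extension $S_\eta^\#=S_\eta+(\mathbb Z^2\times\{0\})$ has Lipschitz boundary. Put
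$$\Omega_\eta=\Omega\setminus\eta S^\#_\eta,\qquad Z=(0,1)^2\times\mathbb R,\qquad Z_\eta=Z\setminus S_\eta .$$
We write $\|\cdot\|_\eta$ for the norm of $L^2(\Omega_\eta)$.

### Equations

The space $H(\operatorname{curl},U)$ consists of the $L^2$ fields with curl in $L^2$. Its closed subspace $H_0(\operatorname{curl},U)$ consists of those $u$ with $\int_U u\cdot\operatorname{curl}v=\int_U\operatorname{curl}u\cdot v$ for all $v\in H(\operatorname{curl},U)$.

Fix $\omega>0$, bounded coefficients $\varepsilon,\mu$, and $f_e,f_h\in L^2(\Omega,\mathbb C^3)$. We consider fields $E^\eta,H^\eta\in L^2(\Omega_\eta,\mathbb C^3)$ satisfying
$$\int_{\Omega_\eta}E^\eta\cdot\operatorname{curl}\psi=\int_{\Omega_\eta}(\mathrm i\omega\mu H^\eta+f_h)\cdot\psi\qquad\text{for all }\psi\in H(\operatorname{curl},\Omega_\eta),\tag{1}$$
$$\int_{\Omega_\eta}H^\eta\cdot\operatorname{curl}\phi=\int_{\Omega_\eta}(-\mathrm i\omega\varepsilon E^\eta+f_e)\cdot\phi\qquad\text{for all }\phi\in H_0(\operatorname{curl},\Omega_\eta).\tag{2}$$

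### Connectedness

A *cell field* is an element of $H_{\rm loc}(\operatorname{curl},\mathbb R^3)$ that is $1$-periodic in $y_1$ and $y_2$. A sequence of cell fields $W_\eta$ is a *corrector* for a field $w$ if
$$J_\eta(W_\eta,w):=\eta\,\|W_\eta-w\|^2_{L^2(Z_\eta)}+\eta^{-1}\|\operatorname{curl}W_\eta\|^2_{L^2(Z_\eta)}\longrightarrow0 .$$
For $i\in\{1,2\}$, the obstacles are

* *asymptotically connected in direction $e_i$* if $h\,e_{3-i}$ has a corrector;
* *asymptotically disconnected in direction $e_i$* if $e_i$ has a corrector that vanishes on $S_\eta$.

These are Definitions 3.2 and 3.1 of [1]. For disconnectedness, [1] integrates over $Z$ instead of $Z_\eta$. This changes $J_\eta$ only by $\eta|S_\eta|\le\eta$.

### Statement

Let $X$ be the space of fields in $C^1(\overline\Omega,\mathbb C^3)$ that vanish on $\partial\Omega$. Let $Y$ be the space of fields whose restrictions to $\Omega_\pm$ lie in $C^1(\overline{\Omega_\pm},\mathbb C^3)$. For $\psi\in Y$, let $[\psi]$ denote the jump across $\Gamma$.

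**Theorem 1.** *Let $(E^\eta,H^\eta)$ solve (1)–(2), and suppose that their extensions by zero converge weakly in $L^2(\Omega)$ to $(E,H)$. Let $\mathcal C,\mathcal D\subset\{1,2\}$. Suppose that the obstacles are asymptotically connected in direction $e_i$ for $i\in\mathcal C$, and asymptotically disconnected in direction $e_i$ for $i\in\mathcal D$. Then*
$$\int_{\Omega\setminus\Gamma}E\cdot\operatorname{curl}\psi=\int_{\Omega}(\mathrm i\omega\mu H+f_h)\cdot\psi\tag{3}$$
*for every $\psi\in Y$ such that $[\psi_{3-i}]=0$ for all $i\in\{1,2\}\setminus\mathcal C$, and*
$$\int_{\Omega}H\cdot\operatorname{curl}\phi=\int_{\Omega}(-\mathrm i\omega\varepsilon E+f_e)\cdot\phi\tag{4}$$
*for every $\phi\in X$ such that $\phi_i|_\Gamma=0$ for all $i\in\{1,2\}\setminus\mathcal D$.*

The following choices give the three cases of [1, Theorem 2.1], with exactly the test spaces used there.

| Case | $\mathcal C$ | $\mathcal D$ | Constraints on test fields at $\Gamma$ | Conditions encoded at $\Gamma$ |
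|---|---|---|---|---|
| Reflecting | $\{1,2\}$ | $\emptyset$ | $\phi_1=\phi_2=0$ | $E_1=E_2=0$ |
| Inactive | $\emptyset$ | $\{1,2\}$ | $[\psi_1]=[\psi_2]=0$ | $[H_1]=[H_2]=0$ |
| Polarizing | $\{i\}$ | $\{3-i\}$ | $\phi_i=0$, $[\psi_i]=0$ | $E_i=0$, $[H_i]=0$ |

## 3. Proof of Theorem 1

Let $\theta(y)=\min\{1,\operatorname{dist}(y_3,[0,1])\}$. This cut-off vanishes on the obstacles. Both $\theta$ and $\theta h$ are $1$-Lipschitz functions of $y_3$ alone.

**Lemma.** *Let $s=1$ or $s=h$, and let $K\subset\{1,2\}$. For $k\in K$, let $W^k_\eta$ be a corrector for $se_k$. For the other $k\in\{1,2,3\}$, put $W_\eta^k=\theta s\,e_k$.*

*Let $a:\overline\Omega\to\mathbb C^3$ be Lipschitz, with $a_k|_\Gamma=0$ for $k\in\{1,2\}\setminus K$. Then*
$$v_\eta(x)=\sum_{k=1}^3a_k(x)\,W^k_\eta(x/\eta)$$
*belongs to $H(\operatorname{curl},\Omega)$, and*
$$\|v_\eta-sa\|_\eta+\|\operatorname{curl}v_\eta-s\operatorname{curl}a\|_\eta\to0 .$$

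*Proof.* Write $w_k=W^k_\eta(\cdot/\eta)$. By the product rule, $v_\eta\in H(\operatorname{curl},\Omega)$ and
$$v_\eta-sa=\sum_k a_k(w_k-se_k),$$
$$\operatorname{curl}v_\eta-s\operatorname{curl}a=\sum_k\big(\nabla a_k\times(w_k-se_k)+a_k\operatorname{curl}w_k\big).$$
Since $a$ and $\nabla a$ are bounded, it suffices to show for each $k$ that
$$\|w_k-se_k\|_\eta+\|a_k\operatorname{curl}w_k\|_\eta\to0.\tag{5}$$

Let $k\in K$. Up to a null set, $\Omega_\eta$ is covered by at most $4\eta^{-2}$ periodic translates of $\eta Z_\eta$. The substitution $x=\eta y$ has Jacobian $\eta^3$ and leaves $s$ unchanged. Hence
$$\|w_k-se_k\|^2_\eta+\|\operatorname{curl}w_k\|^2_\eta\le4J_\eta(W^k_\eta,se_k)\to0 ,$$
which gives (5).

Let $k\notin K$. Both $w_k-se_k$ and
$$\operatorname{curl}w_k=\eta^{-1}(\theta s)'(x_3/\eta)\;e_3\times e_k$$
vanish outside the slab $|x_3|\le2\eta$. In the slab, either $e_3\times e_k=0$ (if $k=3$) or $|a_k|\le2\eta\operatorname{Lip}(a)$ (if $k\ne3$). So $|a_k\operatorname{curl}w_k|\le2\operatorname{Lip}(a)$, and also $|w_k-se_k|\le1$. The slab has volume at most $4\eta$ in $\Omega$, which gives (5). ∎

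*Proof of Theorem 1.* Given $\phi$ as in (4), apply the lemma with
$$s=1,\qquad K=\mathcal D,\qquad a=\phi,$$
using correctors that vanish on $S_\eta$. Set $\phi_\eta=v_\eta$. All three fields $W^k_\eta$ vanish on the obstacles and $\phi$ vanishes on $\partial\Omega$, so $\phi_\eta\in H_0(\operatorname{curl},\Omega_\eta)$ (see the note below).

Given $\psi$ as in (3), let $\psi^\pm(x)=\psi(x_1,x_2,\pm|x_3|)$. These fields extend to Lipschitz fields on $\overline\Omega$. Apply the lemma with
$$s=h,\qquad K=\{3-i:i\in\mathcal C\},\qquad a=\psi^+-\psi^- .$$
This is allowed because $a|_\Gamma=[\psi]$. Set $\psi_\eta=\psi^-+v_\eta$, and note that $\psi=\psi^-+ha$ off $\Gamma$.

By the lemma, $\phi_\eta-\phi$ and $\psi_\eta-\psi$ tend to zero in $\|\cdot\|_\eta$, and so do their curls, taken off $\Gamma$. Insert $\psi_\eta$ in (1) and $\phi_\eta$ in (2). Since $E^\eta$ and $H^\eta$ are bounded in $L^2$, we may replace $\psi_\eta,\phi_\eta$ by $\psi,\phi$ with an error that tends to zero. Weak convergence and $|\Omega\setminus\Omega_\eta|\le\eta$ now give (3) and (4). ∎

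**Note on admissibility.** We used a standard fact, which [1] also uses, without proof. Fix $\eta$. If $w\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)$ vanishes on $\eta S^\#_\eta$, and $b\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, then $bw\in H_0(\operatorname{curl},\Omega_\eta)$.

To see this, let $U=\mathbb R^3\setminus\eta S_\eta^\#$. Split $w$ by a finite partition of unity near $\overline\Omega$. In each Lipschitz chart of $\partial U$, translate the corresponding piece slightly into $U$. Then mollify all the pieces. This gives $w^n\in C_c^\infty(U)^3$ with $w^n\to w$ in $H(\operatorname{curl},\Omega)$. Each $bw^n$ is Lipschitz and vanishes on $\partial\Omega_\eta$, so it lies in $H^1_0(\Omega_\eta)^3\subset H_0(\operatorname{curl},\Omega_\eta)$. Finally, $bw^n\to bw$ in $H(\operatorname{curl},\Omega_\eta)$ by the product rule.

## 4. Wires

As in [1, Section 6], fix a closed disc $\overline{B_R(z_0)}\subset(0,1)^2$ with centre $z_0=(p,q)$. In particular $R<1/2$. Let $0<r_\eta\le R$, and let the set of gaps $I_\eta\subset(0,1)$ be a finite, possibly empty, union of open intervals. The obstacle $S_\eta$ is the closure of
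$$\big((0,1)\setminus I_\eta\big)\times B_{r_\eta}(z_0).$$
Put
$$\kappa_\eta=\eta\,|\ln r_\eta|+\frac{|I_\eta|}{\eta\,r_\eta^2}.$$

**Theorem 2.** *The wires are always asymptotically disconnected in direction $e_2$. If $\kappa_\eta\to0$, they are asymptotically connected in direction $e_1$, so the limit in Theorem 1 is polarizing with $i=1$.*

*Proof.* Write $r=r_\eta$ and $I=I_\eta$. Constants $C$ do not depend on $\eta$.

*Direction $e_2$.* Choose $\chi\in C_c^\infty((0,1)^2)$ equal to $1$ near $\overline{B_R(z_0)}$. On $Z$ put
$$\Phi=\nabla\big((1-\chi(y_2,y_3))\,y_2\big).$$
This field is independent of $y_1$ and equals $e_2$ when $(y_2,y_3)\notin\operatorname{supp}\chi$. It therefore extends to a smooth cell field. It is curl-free and vanishes on the wire, and $J_\eta(\Phi,e_2)\le C\eta\to0$.

*Direction $e_1$.* Put
$$\zeta=(y_2-p)+\mathrm i(y_3-q),\qquad\rho=\operatorname{dist}(\zeta,\mathbb Z).$$
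Thus $\rho$ is the distance to the nearest wire axis. Integrating over the period strip $|\operatorname{Re}\zeta|\le\frac12$, where $\rho=|\zeta|$, gives
$$\int_Zf(\rho)\,dy\le2\pi\int_0^\infty f(t)\,t\,dt\qquad\text{for }f\ge0.\tag{6}$$
Define
$$F(\zeta)=\frac1{1-e^{2\pi\mathrm i\zeta}},\qquad G=(0,\operatorname{Re}F,-\operatorname{Im}F),\qquad\Psi_\eta=\min\Big\{1,\frac{\rho^2}{r^2}\Big\}\,G .$$
The function $F$ is $1$-periodic and holomorphic apart from simple poles at the integers. Since $|\zeta|^2F=\bar\zeta\cdot\zeta F$ is smooth near $0$, the field $\Psi_\eta$ is a locally Lipschitz cell field.

Moreover, $F$ tends to $1$ as $y_3\to+\infty$ and to $0$ as $y_3\to-\infty$, with error $O(e^{-2\pi|y_3|})$. Hence $|G-he_2|\le Ce^{-\rho}/\rho$, and so
$$|\Psi_\eta-he_2|\le\frac{Ce^{-\rho}}{\max\{\rho,r\}}.$$
By (6) and $r<1/2$,
$$\|\Psi_\eta-he_2\|^2_{L^2(Z)}\le C|\ln r| .$$

Off the axes, the Cauchy–Riemann equations give
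$$\operatorname{curl}G=-(\partial_2\operatorname{Im}F+\partial_3\operatorname{Re}F)\,e_1=0.$$
Thus $\operatorname{curl}\Psi_\eta=0$ where $\rho>r$. Where $\rho<r$, we have $|\operatorname{curl}\Psi_\eta|\le2\rho r^{-2}|G|\le Cr^{-2}$. The part of $\{\rho<r\}$ that lies in $Z_\eta$ consists of the gaps, which have volume $\pi r^2|I|$. Therefore
$$\|\operatorname{curl}\Psi_\eta\|^2_{L^2(Z_\eta)}\le C|I|\,r^{-2}.$$
Together, the two bounds give $J_\eta(\Psi_\eta,he_2)\le C\kappa_\eta\to0$. ∎

**Origin of the formulas.** Up to a constant field, $G$ is the classical magnetic field of a row of line currents. The corresponding potential appears in Maxwell's treatment of a wire grating [6]. The factor $\rho^2/r^2$ spreads each current over the cross-section, as does the quadratic potential in [1, Lemma 6.2]. Gradients of harmonic potentials serve as electric cell fields in [2]; the formula for $\Phi$ simply drops harmonicity.

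## 5. The gap condition is sharp

By [1, Proposition 7.2], the wires become invisible if $\eta|\ln r_\eta|\to\infty$. The second term of $\kappa_\eta$ has the same effect.

**Proposition 3.** *If $\kappa_\eta\to\infty$, the wires are also asymptotically disconnected in direction $e_1$. The limit in Theorem 1 is then inactive.*

*Proof.* For each $\eta$, one of the two terms of $\kappa_\eta$ is at least $\kappa_\eta/2$. We choose $\Phi_\eta$ accordingly.

If $\eta|\ln r|\ge\kappa_\eta/2$, use the usual logarithmic cut-off, as in [1, 5]:
$$\Phi_\eta=\min\Big\{1,\frac{(\ln(\rho/r))_+}{|\ln r|}\Big\}\,e_1 .$$
This cell field vanishes on the wire and equals $e_1$ for $\rho\ge1$. By (6),
$$J_\eta(\Phi_\eta,e_1)\le\pi\eta+\frac{2\pi}{\eta|\ln r|}.$$

Otherwise $|I|/(\eta r^2)\ge\kappa_\eta/2$, and in particular $|I|>0$. Let $g$ be the $1$-periodic Lipschitz function with
$$g(t)=\frac{|I\cap(0,t)|}{|I|}-t\qquad(0\le t\le1).$$
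Then $|g|\le1$, $\int_0^1|g'|^2\le1/|I|$, and $g'=-1$ almost everywhere on $(0,1)\setminus I$. Put
$$\sigma=\min\{1,(2-\rho/r)_+\},\qquad\Phi_\eta=e_1+\nabla\big(g(y_1)\,\sigma\big).$$
This is a curl-free cell field. It vanishes on the wire, where $\sigma=1$ and $g'=-1$. By (6), $\int_Z\sigma^2\le4\pi r^2$ and $\int_Z|\nabla\sigma|^2\le3\pi$. Since $\sigma$ is independent of $y_1$,
$$J_\eta(\Phi_\eta,e_1)\le\eta\Big(\frac{4\pi r^2}{|I|}+3\pi\Big).$$

In both cases $J_\eta(\Phi_\eta,e_1)\le3\pi\eta+8\pi/\kappa_\eta\to0$. ∎

Thus the wires polarize when $\kappa_\eta\to0$ and are invisible when $\kappa_\eta\to\infty$. We make no claim when $\kappa_\eta$ stays of order one. For wires without gaps, that critical regime is the subject of [4].
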